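\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{{\cal K}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cR}{{\cal R}}

\begin{document}

\title{Massive Quantum Electrodynamics in $1+1$ Dimensions at Finite Temperature and Chemical Potential: A Convergent Bosonization Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The bosonized solution of massless Quantum Electrodynamics in $1+1$ dimensions at temperature $T$ and chemical potential $\mu$ is extended to fermions of mass $M$ by summing the mass expansion. With $m=e/\sqrt\pi$ and $\Lambda=m+T+|\mu|$, the zero of the partition function nearest to $M=0$ is shown to lie at a distance between $c\Lambda/\ln^5(2\Lambda/m)$ and $C\Lambda$, uniformly in the volume and in $\theta$. Inside the smaller disc the correlators of any number of chiral densities are given in infinite volume by convergent series, and for real $M$ the electric field has an operator realization obeying the Kubo-Martin-Schwinger condition. Every fermion mass is thus reached at sufficiently high temperature or density, and the massless chiral spiral is the exact high density limit.
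\end{abstract}

\section{Introduction}

Massless Quantum Electrodynamics in $1+1$ dimensions ($QED_2$) owes its solvability to bosonization, which reduces its observables to a free field $\Sigma$ of mass $m=e/\sqrt\pi$ \cite{LS}. Amaral, Belvedere and Rothe \cite{ABR} carried the operator solution over to temperature $T=1/\beta$ and chemical potential $\mu$ within Thermofield Dynamics, and obtained all correlators of the chiral densities $S_\pm$ in the thermal $\theta$-vacuum. In these correlators $\mu$ enters only through the phases $e^{\pm i(2\mu x^1+\theta)}$. This is the ``chiral spiral'' of refs. \cite{FKS,KL,CS}, which was traced to the neutralizing background charge in ref. \cite{Met}.

A fermion mass $M$ destroys the solvability. The standard recourse is to expand in $M$, the coefficients being integrals of the massless correlators \cite{CJS,Adam}. Low orders have been studied at finite temperature \cite{HR} and at finite density \cite{FKS}. Convergence in the vacuum for small $M$ was proved by Fr\"ohlich and Seiler \cite{FS} in the presence of an attractive Thirring coupling. The Mayer expansions of refs. \cite{Ben,BK,BB} also cover $QED_2$ itself, for $|M|\le cm$. Thermal states of the massive sine-Gordon theory were constructed in ref. \cite{BPR}, below the value of the sine-Gordon parameter belonging to $QED_2$. At $T=\mu=\theta=0$, correlation inequalities give an infinite volume limit for every positive mass, though not a convergent expansion \cite{BW}.

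One expects the mass to be a small perturbation whenever it is small compared with $T$ or $\mu$, even if $M\gg e$. For large $N$ models this has been argued in refs. \cite{ST,KHMP}. To our knowledge, however, no convergence proof gives a radius that grows with $T$ or $\mu$. The usual estimates take absolute values, which erases the phases and with them all dependence on $\mu$.

Here we determine the radius up to logarithms. Throughout, $c$ and $C$ denote positive absolute constants, which may change from line to line. Put
\be\label{R}
\Lambda=m+T+|\mu|\,,\qquad R=\frac{c\,\Lambda}{\ln^5(2\Lambda/m)}\,.
\ee
The massive theory is defined, as usual, by its bosonized form (section 2). We prove the following for all $e>0$ and all real $\mu$ and $\theta$.

\medskip\noindent
{\bf (A)} {\it On any torus of sides $\beta$ and $L$, with $L\ge1/m$ and $\mu L/\pi$ an integer, the continuum partition function $Z(M)$ is entire. It has no zero in $|M|<R$, and it has a zero in $|M|\le C\Lambda$.}

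\medskip\noindent
{\bf (B)} {\it For $|M|<R$ the free energy density and all smeared connected correlators of chiral densities have infinite volume limits, also at $T=0$. These limits are the sums of their mass expansions, and the correlators cluster exponentially. For real $M$ and $T>0$ the field $\Sigma$ has an operator realization in a Kubo-Martin-Schwinger (KMS) state.}

\medskip\noindent
{\bf (C)} {\it For any fixed $M$, $e$ and $T$, the smeared correlators of $e^{\mp i(2\mu x^1+\theta)}S_\pm(x)$ tend to their massless values as $|\mu|\to\infty$.}

\medskip
The correlators of ref. \cite{ABR} are the terms of order $M^0$ in (B). A mass $|M|\ge2m$ is covered as soon as $T+|\mu|\ge C|M|\ln^5(|M|/m)$.

Section 2 sets up the expansion and integrates out short distances. This step is an adaptation of the flow equation method of Brydges and Kennedy \cite{BK,BB}.

Section 3 contains the new estimates and proves (A). What survives at long distances is a gas of dipoles together with charged clusters. The charged clusters are suppressed either by their thermal self-energy or by moving them to complex positions. Dipole gases at complex activity are usually treated by the renormalization group \cite{GK,BY}. We use instead a Schwinger-Dyson equation, in the manner of the Kirkwood-Salsburg equations \cite{Ruelle}.

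Section 4 deduces (B) and (C).

\section{The mass expansion in the bosonized formulation}

We work at imaginary time on a torus $\Omega$ of sides $\beta$ and $L\ge1/m$. The background charge $\mu L/\pi$ is an integer. Functions on $\Omega$ are regarded as periodic functions on $\mathbb R^2$. For an ultraviolet cutoff $\eps>0$ let
\[
K_t(x)=\frac{e^{-m^2t}}{\sqrt{t(t+\eps)}}\exp\Big(-\frac{(x^0)^2}{4t}-\frac{(x^1)^2}{4(t+\eps)}\Big)\,,\qquad
D_t=\int_0^t ds\,\bar K_s\,,
\]
where $\bar K_s$ is the sum of $K_s$ over periodic images. The function $D=D_\infty$ has Fourier transform $4\pi e^{-\eps p_1^2}/(p^2+m^2)$. It is the covariance of $\phi=2\sqrt\pi\,\Sigma$, smoothed in space only, so that reflection positivity in time is preserved. The chiral densities are
\[
S_\sigma(x)=\frac{\zeta}{\sqrt\eps}\,e^{i\sigma(\phi(x)+\vartheta(x))}\,,\qquad
\vartheta(x)=2\mu x^1+\theta\,,\qquad \sigma=\pm1\,.
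\]
The constant $\zeta=e^{\gamma_E/2}/2\pi$ gives $\langle S_+(r)S_-(0)\rangle$ the free fermion singularity $1/4\pi^2r^2$. With $\kappa_t=\zeta\eps^{-1/2}e^{-D_t(0)/2}$, the Gaussian expectation values are
\be\label{massless}
\Big\langle\prod_{i=1}^nS_{\sigma_i}(x_i)\Big\rangle_0=\kappa_\infty^n\,e^{i\sum_i\sigma_i\vartheta(x_i)}\,e^{-\sum_{i<j}\sigma_i\sigma_jD(x_i-x_j)}\,.
\ee
For $\eps\to0$ and $L\to\infty$, $D/4\pi$ becomes the thermal propagator $\Delta_\beta$ of $\Sigma$, and $\kappa_\infty$ becomes the thermal condensate \cite{SW}
\[
\kappa=\frac{me^{\gamma_E}}{4\pi}\exp\Big(-2\int_0^\infty\frac{ds}{e^{\beta m\cosh s}-1}\Big)\,.
\]
Eq. (\ref{massless}) is then the result of ref. \cite{ABR} at imaginary time, with its normalization constant fixed to be $\kappa$. Without the phases, its connected parts are
\be\label{Ursell}
U_n=\kappa^n\sum_{\cal G}\prod_{(ij)\in{\cal G}}\big(e^{-4\pi\sigma_i\sigma_j\Delta_\beta(x_i-x_j)}-1\big)\,,
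\ee
where ${\cal G}$ runs over the connected graphs on $n$ points.

For a complex mass $M$ and sources $J_\pm$ we put $w_\sigma=M+J_\sigma$ and define
\be\label{Z}
Z_\eps(M,J)=e^{-a_\eps\int_\Omega w_+w_-}\Big\langle\exp\sum_\sigma\int_\Omega w_\sigma S_\sigma\Big\rangle_0\,.
\ee
The sign of $M$ can be absorbed in $\theta$. The constant $a_\eps$ is the integral of the connected function $\langle S_+(r);S_-(0)\rangle_0$ on the plane at $T=\mu=0$. It removes the logarithmic divergence already present for free massive fermions.

\subsection{Short distances}

Let $e^{V_t(\phi)}$ be the average of $\exp\sum_\sigma\int w_\sigma S_\sigma$ over a Gaussian field of covariance $D_t$ added to $\phi$. It obeys the flow equation
\[
\partial_tV_t=\frac12\int_{\Omega\times\Omega}\bar K_t(x-y)\Big(\frac{\delta^2V_t}{\delta\phi(x)\delta\phi(y)}+\frac{\delta V_t}{\delta\phi(x)}\frac{\delta V_t}{\delta\phi(y)}\Big)\,.
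\]
We call a sequence $\xi=(x_i,\sigma_i)_{i\le n}$ with $x_i\in\mathbb R^2$ a {\it molecule}. Its charge is $q=\sum\sigma_i$ and its diameter is $\delta$. We write $w(\xi)=\prod w_{\sigma_i}(x_i)$ and $\phi(\xi)=\sum\sigma_i\phi(x_i)$, and similarly $\vartheta(\xi)$. The symbol $\int d\xi$ sums over $n$ and the signs, and integrates $x_1$ over $\Omega$ and the other points over $\mathbb R^2$. In $\int'd\xi$ we fix $x_1=0$.

Order by order in $w$, the flow equation is solved by
\be\label{V}
V_t(\phi)=\int d\xi\;v_t(\xi)\,w(\xi)\,e^{i\vartheta(\xi)+i\phi(\xi)}\,,
\ee
where $v_t=\kappa_t$ for $n=1$, and for $n\ge2$
\be\label{rec}
v_t(\xi)=-\frac12\sum_{\xi=(\xi',\xi'')}\int_0^tds\,e^{-\int_s^t\gamma_{s'}(\xi)ds'}\,v_s(\xi')v_s(\xi'')\sum_{i\in\xi',\,j\in\xi''}\sigma_i\sigma_jK_s(x_i-x_j)\,.
\ee
The first sum runs over the $n-1$ ways of cutting the sequence in two. The images in $\bar K_s$ have been absorbed by letting $\xi''$ range over the plane. The damping rate is
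\be\label{gamma}
\gamma_t(\xi)=\frac12\sum_{i,j}\sigma_i\sigma_j\bar K_t(x_i-x_j)=\frac{2\pi}{\beta L}\sum_pe^{-t(p^2+m^2)-\eps p_1^2}\Big|\sum_j\sigma_je^{ipx_j}\Big|^2\ge0\,.
\ee
Note that $v_t$ is translation invariant and independent of $\mu$ and $\theta$. For a neutral pair with separation $r$ we write $u_t(r)=2v_t$.

Choose a length $\ell\le4/m$ and take $\eps\le\ell^2$. We consider $t\le\ell^2$, and in the case $\ell=4/m$ all $t\le\infty$. Put $\lambda_t^2=\ell^2(1-e^{-t/\ell^2})$. Let $\omega_t(\xi)=|r|/\lambda_t$ for a neutral pair, and $\omega_t(\xi)=n$ for every other molecule. We claim that
\be\label{BKbound}
I_n(t)\equiv\int'_{n\ {\rm points}}d\xi\;|v_t(\xi)|\,\omega_t(\xi)\,e^{\delta/\ell}\le C_0^{\,n}\lambda_t^{n-2}
\ee
with an absolute constant $C_0$.

In the stated range of $t$, Gaussian integration gives, for $j=0,1,2$,
\be\label{Kbounds}
\int|\nabla^jK_t|e^{|x|/\ell}\le C\lambda_t^{-j}e^{-t/\ell^2},\qquad
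\int|x|K_te^{|x|/\ell}\le C\min(\sqrt{t+\eps},\ell)\,e^{-t/\ell^2}.
\ee
Since $\bar K_s(0)\ge[s(s+\eps)]^{-1/2}-m^2$ and $\kappa_t$ decreases with $t$, we also have
\[
\kappa_t\le C/\min(\sqrt{t+\eps},\ell)\le C/\lambda_t\,.
\]
This is the case $n=1$. For a pair of equal charges $\gamma_t\ge\bar K_t(0)$, so that
\be\label{like}
|v_t|\le\kappa_t^2\int_0^tds\,K_s(r)\,,
\ee
which contributes at most $C$ to $I_2$. For a neutral pair we drop the damping and find
\[
\int d^2r\,|r|\,|u_t(r)|e^{|r|/\ell}\le C\int_0^t\frac{d(\lambda_s^2)}{\lambda_s}\le C\lambda_t\,.
\]

Now let $n\ge3$. Whenever $\xi'$ or $\xi''$ is a neutral pair, we write the difference of kernels in (\ref{rec}) as the integral of a gradient along that pair. The diameter of $\xi$ is at most $\delta(\xi')+\delta(\xi'')+|x'-x''|$, for any points $x',x''$ in the convex hulls of the two parts. Integrating over their relative position with (\ref{Kbounds}), we obtain
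\[
I_n(t)\le Cn\sum_{j=1}^{n-1}\int_0^tI_j(s)I_{n-j}(s)\,d(\lambda_s^2)\,.
\]
Because $\int_0^t\lambda_s^{n-4}d(\lambda_s^2)=2\lambda_t^{n-2}/(n-2)$, the numbers $c_n=\sup_t\lambda_t^{2-n}I_n(t)$ satisfy $c_n\le C\sum_jc_jc_{n-j}$. Comparison with the Catalan numbers proves (\ref{BKbound}).

For $\eps>0$ the function $u_t$ is itself integrable. Hence (\ref{V}) converges absolutely for $\|w\|_\infty<1/C_0\ell$. Its exponential equals the Gaussian average, since both are analytic in $w$ and have the same Taylor coefficients.

The same induction shows that $v_t$ converges in the norm (\ref{BKbound}) as $\eps\to0$, and afterwards as $L\to\infty$ and $\beta\to\infty$. Indeed, for each $s>0$ the integrand of (\ref{rec}) is a bounded multilinear expression in $K_s$ and the lower $v_s$, multiplied by a factor between 0 and 1 which converges pointwise. The bounds just given dominate the integral over $s$.

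\subsection{The continuum limit}

Only $A_t=\int d^2r\,u_t(r)$ diverges as $\eps\to0$. The sum of $u_t$ over images is the second cumulant
\be\label{pair}
\kappa_t^2\big(e^{D_t(r)}-1\big)=\zeta^2\eps^{-1}e^{D_t(r)-D_t(0)}-\kappa_t^2\,,
\ee
and $a_\eps$ is $A_\infty$ on the plane. The difference between $D_t$ on the torus and $D$ on the plane is Lipschitz near $r=0$, uniformly in $\eps$ and as $L,\beta\to\infty$. The singular parts of the two integrands therefore agree up to a factor $1+O(|r|)$. Since $|r|u_t$ converges in $L^1$, the difference $A_t-a_\eps$ converges in all three limits. We write $A_t-a$ for its value at $\eps=0$.

The contribution of the neutral pair and the counterterm to $\ln Z_\eps$ is
\be\label{second}
\int_\Omega d^2x\int d^2r\,u_\infty(r)\big[w_+(x+r)e^{2i\mu r^1}-w_+(x)\big]w_-(x)+(A_\infty-a_\eps)\int_\Omega w_+w_-\,.
\ee
This converges for bounded sources with integrable gradient. Thus all Taylor coefficients of $\ln Z_\eps$ have a continuum limit.

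Next take $J=0$, any $\ell\le1/\Lambda$, and $|M|\le1/2C_0\ell$. In the neutral pair we use $|e^{iz}-1|\le|z|$. Then (\ref{BKbound}) gives
\[
\big|V_{\ell^2}(\phi)-\beta LM^2A_{\ell^2}\big|\le C\int_\Omega\Big(\frac1{\ell^2}+\frac{|\nabla\phi|}\ell\Big)\le\int_\Omega\Big(\frac C{\ell^2}+\frac{|\nabla\phi|^2}{16\pi}\Big)\,.
\]
It remains to average over $\phi$ with covariance $D-D_{\ell^2}$. The covariance operator of $\nabla\phi$ is then at most $4\pi$, and its trace is at most $4\pi\sum_pe^{-\ell^2p^2}\le C\beta L/\ell^2$. Hence
\be\label{growth}
\frac{\ln|Z_\eps(M,0)|}{\beta L}\le(A_{\ell^2}-a_\eps)\,{\rm Re}\,M^2+\frac C{\ell^2}\,.
\ee
For real $M$, Jensen's inequality gives the reverse inequality with $-C$ in place of $C$. As $\ell$ can be arbitrarily small, the entire functions $Z_\eps(M,0)$ are locally bounded as $\eps\to0$. They therefore converge, uniformly on compact sets, to an entire function $Z(M)$ with $Z(0)=1$.

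\section{Massive $QED_2$ at finite temperature and chemical potential}

With $\ell=4/m$ and $t=\infty$, eq. (\ref{BKbound}) shows that $Z_\eps\neq0$ for $\|w\|_\infty\le cm$. This is the known range, and it gives the first half of (A) when $\Lambda/m$ is bounded. For large $\Lambda/m$ we choose
\be\label{scales}
N=4\ln\frac\Lambda m\,,\qquad\ell=\frac{B^2N^4}\Lambda\,,\qquad|M|\le\frac{c_*}{N\ell}\,,\qquad\|J\|_\infty\le me^{-N}.
\ee
Here $B$ is a large and $c_*$ a small absolute constant, and $\Lambda/m$ is taken large in terms of both. In particular $e^{-N/4}\le m\ell\le1$. In subsections 3.1 to 3.3 the constants $C$ do not depend on $B$ or $c_*$, and $0<\eps\le\ell^2$ is fixed.

\subsection{The effective interaction}

Let $\varrho$ be the Gaussian $e^{-x^2/\ell^2}/\pi\ell^2$, summed over images. The field of covariance $D-D_{\ell^2}$ can be written as $\varrho*\chi$, where $\chi$ is a smooth field of covariance
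\[
\Gamma=e^{-m^2\ell^2/2}\int_{\ell^2/2}^\infty dt\,\bar K_t\,.
\]
We write $\|f\|$ for the norm in $L^1(\Omega)$, $(f,g)=\int_\Omega fg$ for the {\it bilinear} pairing, and $E(f)=(f^*,\Gamma f)$. From the integral representation, and from the bound $4\pi/p^2$ on the Fourier transform of $\Gamma$,
\be\label{Gamma1}
\|\Gamma\|\le C/m^2,\qquad\|\nabla\Gamma\|\le C/m\,,\qquad\|\nabla\nabla\Gamma\|\le CN\,,
\ee
\be\label{Gamma2}
\|\nabla\Gamma f\|_2^2\le4\pi E(f)\,,\qquad E(\nabla\cdot P)\le4\pi\|P\|_2^2\,.
\ee

Apart from the non-vanishing counterterm factor, $Z_\eps$ is the Gaussian average $\langle e^{V}\rangle_\Gamma$, where
\[
V(\chi)=\int d\xi\;v_{\ell^2}(\xi)\,w(\xi)\,e^{i\vartheta(\xi)}e^{i(\chi,f_\xi)}\,,\qquad f_\xi=\sum_i\sigma_i\varrho(\cdot-x_i)\,.
\]
One has $\|f_\xi\|\le n$ and $\|f_\xi\|\le C\omega_{\ell^2}(\xi)$. We say that a finite complex measure $\nu$ on charge densities $h$ {\it represents} the functional $\int\nu(dh)e^{i(\chi,h)}$.

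Call a molecule {\it small} if $n\le N$ and $\delta\le N\ell$. We split $V=V^0+V^c+V^r$. The terms $V^0$ and $V^c$ contain the small neutral and the small charged molecules respectively, with $w(\xi)$ replaced by $M^n$. The remainder $V^r$ contains the molecules which are not small, with weight $M^n$, and all molecules with weight $w(\xi)-M^n$.

Each term of $V^r$ carries a factor $e^{-N}$. It comes from $(C|M|\ell)^n$ with $n>N$, or from the weight $e^{\delta/\ell}$ in (\ref{BKbound}), or from $\|J\|_\infty\ell$. Thus $V^r$ is represented by a measure $\nu_r$ on real $h$ with
\be\label{rest}
\sup_x\int|\nu_r|(dh)\,|h(x)|\,e^{\|h\|}\le Ce^{-N}/\ell^2.
\ee

The measure $\nu_0$ representing $V^0$ is translation invariant, because $\vartheta(\xi)$ is translation invariant for $q=0$. For real $g$ define
\[
d(g)=\inf\{\|P\|:\ g=\nabla\cdot P\}\,,\qquad[g]=\|g\|+\frac{d(g)}{N\ell}\,.
\]
Pairing the charges of a small neutral molecule gives $d(f_\xi)\le n\delta$, and so $[f_\xi]\le2n$. By (\ref{BKbound}),
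\be\label{dbar}
d_0\equiv\int'_{\rm small,\ neutral}d\xi\,|v_{\ell^2}(\xi)|\,|M|^n\,d(f_\xi)\,e^{[f_\xi]}\le C|M|^2\ell\le\frac{Cc_*^2}{N^2\ell}\,.
\ee

\subsection{Charged molecules}

We now use $T$ or $\mu$ to suppress $V^c$.

\medskip\noindent
{\it The hot case, $T\ell\ge BN^3$.} Let $\xi$ be small and charged. In (\ref{gamma}) keep only the momenta with $p_0=0$ and $|p_1|\le1/2N^2\ell$. There are at least $L/4\pi N^2\ell$ of them, and for each one
\[
\Big|\sum_j\sigma_je^{ipx_j}\Big|\ge|q|-n\delta|p_1|\ge\frac12\,.
\]
Hence $\gamma_t(\xi)\ge\gamma\equiv cT/N^2\ell$ for $t\le\ell^2$.

Let $\tilde v_t=|v_t|\,e^{\gamma(t-\ell^2/2)_+}$ on small charged molecules, and $\tilde v_t=|v_t|$ on all others. In any splitting of a small charged molecule, at least one part is small and charged. The damping in (\ref{rec}) transfers the extra factor to that part, so $\tilde v$ obeys the inequality used for $n\ge3$ in subsection 2.1. For $n=1$ we have $\tilde v_t\le\kappa_{\min(t,\ell^2/2)}\le C/\lambda_t$. Pairs of equal charges then follow from (\ref{like}), and neutral pairs are unchanged.

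Thus $\tilde v$ satisfies (\ref{BKbound}) with a larger absolute constant. At $t=\ell^2$ the small charged molecules have gained a factor $e^{-\gamma\ell^2/2}\le e^{-cBN}\le e^{-N}$. In this case we include $V^c$ in $V^r$, and (\ref{rest}) remains valid.

\medskip\noindent
{\it The dense case, $T\ell<BN^3$.} Here $T<\Lambda/BN$, and so $|\mu|\ge\Lambda/2$. Cut $\Omega$ into a grid of blocks $b=I\times I'$ with centres $x_b$ and sides between $\ell/2$ and $\ell$. If $\beta<\ell/2$, let $I$ be the whole time circle. Define
\[
\alpha_b(x)=1_I(x^0)\int_{I'}ds\sum_{j\in\mathbb Z}\frac{e^{-(x^1-s-jL)^2/\ell^2}}{\sqrt\pi\,\ell}\,,\qquad\sum_b\alpha_b=1\,.
\]
Inserting $\alpha_b(x_1)$ in $V^c$ gives $V^c=\sum_bV^b$. We need two facts about $V^b$.

First, the measure defining $V^b$ has total variation at most $C|M|\ell\le1/10$, even when weighted with $e^{\|h\|}$. Expanding the exponential, we see that $e^{V^b}-1$ is represented by a measure $\hat\nu_b$ on real $h$ with
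\be\label{hat}
\int|\hat\nu_b|(dh)\,e^{\|h\|}\le\frac18\,.
\ee

Second, $V^b$ has a much smaller representation by {\it complex} densities. For a fixed shape of the molecule and fixed $x_1^0$, the integrand is entire and $L$-periodic in $x_1^1$. We may therefore translate the molecule in space by $iy\,{\rm sgn}(\mu q)$, with $y=\ell/N^3$. The phase $e^{i\vartheta(\xi)}$ then acquires the factor
\[
e^{-2|\mu q|y}\le e^{-B^2N},
\]
while $\varrho$ and $\alpha_b$ grow in modulus by at most $e^{y^2/\ell^2}\le3$. Let $h$ be the translated $f_\xi$. Writing $h-f_\xi$ as an integral along the translation, we find
\[
|h|\le3\sum_i\varrho(\cdot-x_i)\,,\qquad{\rm Im}\,h=\partial_1P\,,\qquad|P|\le3y\sum_i\varrho(\cdot-x_i)\,.
\]

To measure the imaginary part we introduce
\[
\varpi_b(x)=\frac c{N^2}\prod_{j=0,1}\Big(1+\frac{|x^j-x_b^j|^2}{N^2\ell^2}\Big)^{-1},\qquad Q_b(P)=4\pi\int_\Omega\frac{P^2}{\varpi_b}\,.
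\]
Distances are taken on the torus, and $c$ is chosen so that $\sum_b\varpi_b\le1$. Let $s_b=|x_1^1-x_b^1|$. Since $\sup\varrho\le C(1+T\ell)/\ell^2\le CBN^3/\ell^2$ and the molecule is small,
\[
Q_b(P)\le Cy^2n^2\,\frac{BN^3}{\ell^2}\,N^2\Big(1+\frac{s_b^2}{N^2\ell^2}\Big)\le CBN+\frac{CB}N\,\frac{s_b^2}{\ell^2}\,.
\]
For large $N$ the exponential of the last term is absorbed by the bound $\alpha_b(x_1)\le C\,1_I(x_1^0)\,e^{-s_b^2/2\ell^2}$. The measures $\nu_b$ which represent $V^b$ after the translation therefore satisfy
\be\label{shifted}
\sup_x\sum_b\int|\nu_b|(dh)\,|h(x)|\,e^{\|h\|+Q_b(P)}\le\frac{Ce^{-B^2N+CBN}}{\ell^2}\le\frac{Ce^{-N}}{\ell^2}\,,
\ee
provided $B$ is large. We now fix $B$.

\subsection{The Schwinger-Dyson equation}

Many imaginary charges at one place would make the Gaussian average grow too fast. We shall therefore use $\nu_b$ at most once in each block, and keep a record of the blocks already used. For a set $X$ of blocks and a complex $f\in L^1(\Omega)$ put
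\[
Y_X(f)=\Big\langle\exp\Big(i(\chi,f)+V^0+V^r+\sum_{b\notin X}V^b\Big)\Big\rangle_\Gamma\,,
\]
\[
Q_X(f)=\inf\Big\{\sum_{b\in X}Q_b(P_b):\ {\rm Im}\,f=\sum_{b\in X}\partial_1P_b\Big\}\,.
\]
We consider only pairs $(X,f)$ with $Q_X(f)<\infty$. In the hot case there are no blocks, so $X=\emptyset$ and $f$ is real. The Schwarz inequality $(\sum P_b)^2\le\sum P_b^2/\varpi_b$ and (\ref{Gamma2}) imply
\be\label{stab}
E({\rm Im}\,f)\le Q_X(f)\,.
\ee
Define
\[
\Phi_X(f)=|X|+\|f\|+Q_X(f)\,,\qquad\cK=\sup_{X,f}|Y_X(f)|\,e^{-\Phi_X(f)}.
\]
The number $\cK$ is finite by (\ref{stab}), because the interactions are bounded for $\eps>0$. It is not zero. Indeed, $e^{-V}$ is represented by a measure on real $h$, and the integral of $Y_\emptyset(h)$ against that measure equals 1. Our aim is to bound $\cK$ by a multiple of $|Y_\emptyset(0)|=|\langle e^V\rangle_\Gamma|$.

Gaussian integration by parts gives the derivative of $Y_X$ in a direction $g$:
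\be\label{SD}
\partial_gY_X(f)=-(g,\Gamma f)Y_X(f)-\int\nu_0(dh)\,(g,\Gamma h)\,Y_X(f+h)-\cR_X(f;g)\,,
\ee
\begin{align*}
\cR_X(f;g)={}&\int\nu_r(dh)\,(g,\Gamma h)\,Y_X(f+h)\\
&+\sum_{b\notin X}\int\nu_b(dh)\,(g,\Gamma h)\Big[Y_{X\cup\{b\}}(f+h)+\int\hat\nu_b(dh')\,Y_{X\cup\{b\}}(f+h+h')\Big].
\end{align*}
In the second line the differentiated $V^b$ is represented by $\nu_b$, and the remaining factor $e^{V^b}$ is expanded with $\hat\nu_b$. For $b\notin X$ and real $h'$ we have $Q_{X\cup\{b\}}(f+h+h')\le Q_X(f)+Q_b(P)$. Eqs. (\ref{Gamma1}), (\ref{rest}), (\ref{hat}) and (\ref{shifted}) therefore give
\be\label{Rbound}
|\cR_X(f;g)|\le\eta\,\|g\|\,\cK e^{\Phi_X(f)}\,,\qquad\eta=\frac{Ce^{-N}}{(m\ell)^2}\le Ce^{-N/2}.
\ee

The term with $\nu_0$ cannot be estimated in this way. A charge polarizes the dipoles out to the distance $1/m$, and absolute values would produce the large factor $d_0/m$. We show that the dangerous part cancels by translation invariance.

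Fix $(X,f)$ and consider $H(g)=Y_X(f+g)$ for real $g$ with $[g]<\infty$. Let $\tau_x$ denote translation. For $p=2$ and $p=\infty$ define
\[
\|H\|_{(p)}=\sup_g\,e^{-[g]}\,\big\|x\mapsto H(\tau_xg)\big\|_{L^p(\Omega)}\,.
\]
Integrating (\ref{SD}) along $f+sg$, $0\le s\le1$, we obtain
\be\label{Heq}
H=F_0+F_2+F_\infty+\cA H\,.
\ee
Here, with $e_s=e^{-(1-s^2)E(g)/2}\le1$,
\begin{align*}
F_0(g)&=e_0\,H(0)\,,&F_2(g)&=-\int_0^1ds\,e_s\,(g,\Gamma f)H(sg)\,,\\
F_\infty(g)&=-\int_0^1ds\,e_s\,\cR_X(f+sg;g)\,,&(\cA H)(g)&=-\int_0^1ds\,e_s\int\nu_0(dh)(g,\Gamma h)H(sg+h)\,.
\end{align*}
By Young's inequality, for $1\le p\le\infty$,
\be\label{Young}
\big\|x\mapsto(\tau_xg,\Gamma f)\big\|_{L^p}\le d(g)\,\|\nabla\Gamma f\|_p\,.
\ee
Since $d(g)\le N\ell[g]$ and $[g]\int_0^1e^{s[g]}ds\le e^{[g]}$, it follows that
\[
\|F_2\|_{(2)}\le N\ell\,\|\nabla\Gamma f\|_2\,\cK e^{\Phi_X(f)}\,,\qquad\|F_\infty\|_{(\infty)}\le\eta\,\cK e^{\Phi_X(f)}.
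\]
Furthermore, by (\ref{Gamma1}) and (\ref{dbar}),
\[
\int|\nu_0|(dh)\,|(g,\Gamma h)|\,e^{[h]}\le CNd_0\,d(g)\le Cc_*^2\,[g]\le\frac12[g]\,,
\]
which fixes $c_*$. The operator $\cA$ commutes with translations. By Minkowski's inequality its norm is thus at most $1/2$, both for $p=2$ and for $p=\infty$.

All terms of (\ref{Heq}) have finite norm for $p=\infty$, so we can solve it by iteration. The result is $H=H_0+H_2+H_\infty$, with $H_j=\sum_{k\ge0}\cA^kF_j$. The function $H_0$ is translation invariant, and $\|H_p\|_{(p)}\le2\|F_p\|_{(p)}$ for $p=2,\infty$.

We insert this decomposition in the $\nu_0$ term of (\ref{SD}), now with an arbitrary complex direction $g$, and integrate first over translations of $h$. Since $h$ is neutral, $\int_\Omega d^2x\,\tau_xh=0$, and $H_0$ does not contribute. For the other two parts, H\"older's inequality and (\ref{Young}) give
\be\label{dipole}
\Big|\int\nu_0(dh)(g,\Gamma h)Y_X(f+h)\Big|\le2d_0\Big(N\ell\,\|\nabla\Gamma g\|_2\|\nabla\Gamma f\|_2+\eta\,\|\nabla\Gamma g\|\Big)\cK e^{\Phi_X(f)}.
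\ee
Both $N\ell d_0\le C/N$ and $\eta d_0/m\le Ce^{-N/4}$ are small.

We now use (\ref{SD}) a second time, along the ray $sf$. From (\ref{Gamma1}), (\ref{Gamma2}), (\ref{Rbound}) and (\ref{dipole}),
\[
\Big|\frac d{ds}Y_X(sf)+s(f,\Gamma f)Y_X(sf)\Big|\le\frac\cK4\big(sE(f)+\|f\|\big)e^{\Phi_X(sf)}.
\]
Put $\Psi(s)=\Phi_X(sf)-\frac12(1-s^2){\rm Re}\,(f,\Gamma f)$. As ${\rm Re}\,(f,\Gamma f)=E(f)-2E({\rm Im}\,f)$, eq. (\ref{stab}) yields
\[
\Psi'(s)=\|f\|+2sQ_X(f)+s\,{\rm Re}\,(f,\Gamma f)\ge sE(f)+\|f\|\,.
\]
Integration therefore gives
\be\label{ray}
\big|Y_X(f)-e^{-(f,\Gamma f)/2}\,Y_X(0)\big|\le\frac\cK4\big(e^{\Psi(1)}-e^{\Psi(0)}\big)\,.
\ee
Using (\ref{stab}) once more, we conclude that
\[
|Y_X(f)|\,e^{-\Phi_X(f)}\le|Y_X(0)|\,e^{-|X|}+\frac\cK4\,.
\]

If $X$ contains a block $b$, then $Y_X(0)=Y_{X\setminus\{b\}}(0)-\int\hat\nu_b(dh)Y_X(h)$. By (\ref{hat}) this implies
\[
|Y_X(0)|e^{-|X|}\le\Big(\exp(-1)+\frac18\Big)\cK\le\frac\cK2\,.
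\]
Hence $\cK\le\max(|Y_\emptyset(0)|,\cK/2)+\cK/4$. Since $0<\cK<\infty$, we arrive at
\be\label{main}
|\langle e^V\rangle_\Gamma|\ge\frac34\,\cK>0\,.
\ee

Thus $Z_\eps$ has no zero in the domain (\ref{scales}), whose radius in $M$ is $c_*\Lambda/B^2N^5$. By Hurwitz's theorem $Z(M)\neq0$ for $|M|<R$, if the constant in (\ref{R}) is small enough.

For later use, let $G(f)=Y_\emptyset(f)/Y_\emptyset(0)$ for real $f$. A neutral pair has $\|f_\xi\|\le C|r|/\ell$ and, by (\ref{Gamma2}), $E(f_\xi)\le4\pi r^2\sup\varrho\le C\Lambda^2r^2$. Eqs. (\ref{ray}) and (\ref{main}) then give
\be\label{G}
|G(f_\xi)|\le\tfrac43\,e^n\quad\mbox{for all }\xi\,,\qquad|G(f_\xi)-1|\le C\Lambda|r|\quad\mbox{for a neutral pair.}
\ee

\subsection{Existence of a zero}

We next show that the radius cannot exceed $C\Lambda$. The reason is the behaviour $-M^2\ln M$ of $\ln Z$ at large real mass. At $\eps=0$, eq. (\ref{rec}) gives
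\[
t\frac{d}{dt}(A_t-a)=4\pi t\,e^{-m^2t}\kappa_t^2-t\int d^2r\,\big(\bar K_t(0)-\bar K_t(r)\big)u_t(r)\,.
\]
This is a function of $m\sqrt t$, $\sqrt t/\beta$ and $\sqrt t/L$ alone. For $m^2t\le1$, eq. (\ref{rec}) also gives $0\le u_t(r)\le Ce^{-r^2/4t}/r^2$, so by dominated convergence the function is continuous as its three arguments tend to zero.

In that limit (\ref{pair}) has the scaling form $u_t(r)=\varphi(r^2/t)/4\pi^2r^2$, with $\varphi(0)=1$ and $\varphi(\infty)=0$. Therefore $\int d^2r\;t\,\partial_tu_t=1/4\pi$. Consequently
\be\label{slope}
\frac1{8\pi}\le t\frac d{dt}(A_t-a)\le\frac1{2\pi}\qquad\mbox{for }t\le t_1=c/\Lambda^2.
\ee

Put $F(M)=(\beta L)^{-1}\ln Z(M)-(A_{t_1}-a)M^2$. Let $s\ge C_1\Lambda$, with $C_1$ a large absolute constant. We apply (\ref{growth}) and its converse for real $M$ with $\ell=1/2C_0s$. Together with (\ref{slope}) they give
\be\label{Fbounds}
\max_{|M|\le s}{\rm Re}\,F(M)\le Cs^2\ln\frac s\Lambda\,,\qquad
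-C\ln\frac s\Lambda\le\frac{F(s)}{s^2}\le C-\frac1{4\pi}\ln\frac s\Lambda\,.
\ee

Suppose that $Z$ has no zero in $|M|\le s_0$, where $s_0\ge C_1^2\Lambda$. By the Borel-Carath\'eodory inequality, the Taylor coefficients of $F=\sum_{n\ge1}b_nM^n$ obey $|b_n|\le Cs_0^{2-n}\ln(s_0/\Lambda)$. Also $|b_1|\le2\kappa_\infty\le Cm$. Hence
\[
|F(s)/s^2-b_2|\le C\qquad\mbox{for }C_1\Lambda\le s\le\sqrt{s_0\Lambda}\,.
\]
Comparing the two ends of this interval with (\ref{Fbounds}), we get $\ln(s_0/\Lambda)\le C$. This completes the proof of (A).

\section{Correlators of chiral densities in the massive theta vacuum}

Define $W(M,J)=\ln\langle e^V\rangle_\Gamma-A_{\ell^2}\int w_+w_-$, with $W(0,0)=0$. It is analytic in the domain (\ref{scales}), and it differs from $\ln Z_\eps$ only by a term of degree two in $(M,J)$. Along the path $w=sM$, or the path $w=M+sJ$,
\[
\frac{dW}{ds}=\int d\xi\;v_{\ell^2}(\xi)\,\frac{dw(\xi)}{ds}\,e^{i\vartheta(\xi)}G(f_\xi)-A_{\ell^2}\frac d{ds}\int w_+w_-\,.
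\]
By (\ref{BKbound}) and (\ref{G}), the molecules other than neutral pairs contribute at most $C\|dw/ds\|/\ell$. The neutral pairs are combined with the last term as in (\ref{second}). For them we use
\[
|e^{2i\mu r^1}G-1|\le C\Lambda|r|\,,\qquad\|\tau_rJ-J\|\le|r|\,\|\nabla J\|\,,\qquad\int|r|u_{\ell^2}\le C\ell\,,
\]
and $\|w\|_\infty\le1/\ell$. The result is
\be\label{W}
|W(M,0)|\le C\beta L\Lambda^2\,,\qquad|W(M,J)-W(M,0)|\le C\big(\Lambda\|J\|+\|\nabla J\|\big)\,.
\ee
If $\Lambda/m$ is bounded, the same computation applies with $\ell=4/m$, $t=\infty$ and $G=1$. So (\ref{W}) holds in all cases for $|M|\le R$ and $\|J\|_\infty\le cm(m/\Lambda)^4$.

Let $p_n$ be the coefficient of $M^n$ in $(\beta L)^{-1}\ln Z_\eps(M,0)$. For smooth test functions $g_j$ of compact support, let $c_{k,n}$ be the coefficient of $M^n$ in the connected correlator $\langle S_{\sigma_1}(g_1);\dots;S_{\sigma_k}(g_k)\rangle_M$, defined by differentiating $\ln Z_\eps$ at $J=0$. Cauchy's inequalities and (\ref{W}) give
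\be\label{Cauchy}
|p_n|\le C\Lambda^2R^{-n}\quad(n\ge3)\,,\qquad|c_{k,n}|\le C_g\,(\Lambda/m)^{4k}R^{-n}\quad(k+n\ge3)\,.
\ee
The constant $C_g$ depends only on $k$, $m$, and upper bounds for $\|g_j\|_\infty$, $\|g_j\|$ and $\|\nabla g_j\|/\Lambda$.

By section 2 every coefficient converges as $\eps\to0$, $L\to\infty$ and, if desired, $\beta\to\infty$. By (\ref{Cauchy}) the series may be summed under these limits for $|M|<R$. Symmetrizing $v_\infty$ and summing it over images gives $U_n/n!$, and we obtain
\begin{multline}\label{series}
\langle S_{\sigma_1}(g_1);\dots;S_{\sigma_k}(g_k)\rangle_M\\
=\sum_{n=0}^\infty\frac{M^n}{n!}\sum_{\sigma_{k+1},\dots,\sigma_{k+n}}\int\prod_{j=1}^{k+n}\Big(d^2x_j\,e^{i\sigma_j(2\mu x_j^1+\theta)}\Big)\,g_1(x_1)\cdots g_k(x_k)\,U_{k+n}\,,
\end{multline}
with $U_n$ given by (\ref{Ursell}). The neutral term with $k+n=2$ is subtracted as in (\ref{second}). All other integrals converge absolutely. As in the massless theory, a spatial translation by $x^1$ is equivalent to a shift of $\theta$ by $2\mu x^1$.

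Clustering follows from analyticity by an argument of the type used by Lebowitz and Penrose \cite{LP}. Suppose that two of the supports are a distance $d\ge1/m$ apart. Eq. (\ref{BKbound}) with $\ell=4/m$ gives $|c_{k,n}|\le C_g(C/m)^ne^{-md/4}$. Choose $0<s<1$ so that $|M|<R^{1-s}(m/C)^s$. The geometric mean of this bound and (\ref{Cauchy}), with weights $s$ and $1-s$, shows that (\ref{series}) is $O(e^{-smd/4})$.

\subsection{KMS condition}

Let $T>0$ and let $M$ be real, with $|M|<R$. Then (\ref{Z}) defines a probability measure for $\phi$. It is invariant under time translations and time reflection, and it is reflection positive, since the interaction is local in time. For a sharp time source $j=\sum_iz_i\,\delta(x^0-t_i)g_i(x^1)$, a shift of the Gaussian field gives
\[
\langle e^{(\phi,j)}\rangle_M=e^{(j,Dj)/2}\,\frac{Z_\eps(M,J)}{Z_\eps(M,0)}\,,\qquad J_\sigma=M\big(e^{i\sigma Dj}-1\big)\,.
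\]
Here $w_+w_-=M^2$, so the ratio equals $e^{W(M,J)-W(M,0)}$. As $\eps\to0$ and $L\to\infty$, the function $Dj$ converges uniformly, and $Dj$ and $\nabla Dj$ converge in $L^1$.

By (\ref{W}) these Laplace transforms are uniformly bounded for small complex $z_i$, and by section 2 their Taylor coefficients in $(M,z)$ converge. Hence the joint distributions of the sharp time fields converge. The limit inherits the invariances and reflection positivity. It is continuous in probability, as one sees by applying (\ref{W}) to $j=z[\delta(x^0-t)-\delta(x^0)]g(x^1)$ and letting $t\to0$.

We can now apply the reconstruction theorem of Klein and Landau \cite{Klein,GJ}. It concerns a $\beta$-periodic process which is stationary, reflection invariant, reflection positive and continuous in probability. To such a process it associates a Hilbert space, a time evolution, a von Neumann algebra generated by the time translates of the time zero fields, and an invariant cyclic vector. This vector defines a KMS state at inverse temperature $\beta$, whose imaginary time Green functions are those of the process.

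In the language of Thermofield Dynamics, the vector is the thermal $\theta$-vacuum of the massive theory, the generator of the evolution is the total Hamiltonian, and the modular conjugation is the tilde conjugation \cite{Ojima}. As $\Sigma$ is neutral, the two forms of the KMS condition distinguished in ref. \cite{ABR} coincide for it. This completes the proof of (B).

\subsection{The high density limit}

For $\mu\neq0$ only neutral molecules contribute to $p(M)=\lim(\beta L)^{-1}\ln Z$, which is minus the change of the free energy density due to the mass. It is therefore even in $M$ and independent of $\theta$, in agreement with ref. \cite{Met}. For $|M|\le R/2$, eq. (\ref{Cauchy}) gives
\be\label{eos}
\big|p(M)-p_2M^2\big|\le C\,\frac{|M|^4}{\Lambda^2}\,\ln^{20}\frac{2\Lambda}m\,,
\ee
\[
p_2=A_\infty-a+\kappa^2\int d^2r\,\big(e^{4\pi\Delta_\beta(r)}-1\big)\big(\cos2\mu r^1-1\big)\,.
\]
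From the singularity $1/4\pi^2r^2$ one finds $p_2=-\frac1{2\pi}\ln(|\mu|/m)+O(1)$ as $|\mu|\to\infty$ at fixed $T$ and $e$.

Now fix any $M$, $e$ and $T$, and replace $g_j$ by $g_je^{-i\sigma_j\vartheta}$ in (\ref{series}). The constant $C_g$ stays bounded as $|\mu|\to\infty$. By (\ref{Cauchy}), the sum of all terms with $n>4k$ is
\[
O\big((\Lambda/m)^{4k}(|M|/R)^{4k+1}\big)\,,
\]
and this tends to zero.

Each term with $1\le n\le4k$, with one exception, is the Fourier transform of an integrable function independent of $\mu$, taken at spatial momenta $2\mu\sigma_{k+1},\dots,2\mu\sigma_{k+n}$. It tends to zero by the Riemann-Lebesgue lemma. The exception is the neutral term with $k=n=1$. It equals $Mp_2\int g_1e^{-i\sigma_1\vartheta}$, and it tends to zero because $g_1$ is smooth. Only $n=0$ survives, so that
\be\label{limit}
\lim_{|\mu|\to\infty}\big\langle S_{\sigma_1}(g_1e^{-i\sigma_1\vartheta});\dots;S_{\sigma_k}(g_ke^{-i\sigma_k\vartheta})\big\rangle_M=\int g_1\cdots g_k\,U_k\,.
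\ee
This proves (C). For $k=1$ it says that the amplitude of the chiral spiral tends to the massless thermal condensate $\kappa$, however large $M/e$ may be.

\section{Conclusion}

Mass perturbation theory in $QED_2$ had been justified for masses small compared with the coupling. We have shown that in a medium the relevant scale is $\Lambda=m+T+|\mu|$. The first zero of the partition function lies at a distance of order $\Lambda$, up to a power of a logarithm. The massless correlators of ref. \cite{ABR} thereby become the first term of the convergent series (\ref{series}), which describes fermions of any mass in a sufficiently hot or dense medium, in every $\theta$-vacuum. They are also its limit at high density.

Some questions remain. We have not tried to optimize the power of the logarithm, and we do not know whether it can be removed. The upper bound in (A) concerns the zeros in each finite volume, and does not exclude a continuation of the infinite volume functions beyond them. Finally, the operator realization at $M\neq0$ is that of the gauge invariant field $\Sigma$; the charged fermion field has not been constructed.

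\end{document}
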